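\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\len}{len}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}

\title[Bellman's forest problem is undecidable]{Rotation Ledgers for Bellman's Forest Problem and Moser's Worm Problem: Undecidability for Convex Polygons}
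\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a planar convex region $K$, let $E(K)$ be the least length of a path that cannot be placed in the interior of $K$. Bellman's lost-in-a-forest problem asks for $E(K)$, and the convex form of Moser's worm problem asks for the least value of $\area(K)/E(K)^2$. We prove that Bellman's problem has no general exact solution, even for convex polygons with rational vertices. From any Turing machine we construct two such polygons $K\subset K'$, differing by two straight cuts, for which
\[
 E(K)=E(K')\quad\Longleftrightarrow\quad\text{the machine never halts.}
\]
Hence no algorithm decides whether a worm cover survives a given trimming, or whether two polygons give the same bound in Moser's problem. No sound, mechanically checkable system of certificates proves all true comparisons of escape lengths. The proof writes a computation into small ripples on the circular arcs of Zalgaller's curve.
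\end{abstract}
\maketitle

\textbf{2020 Mathematics Subject Classification.} 52A40, 52C15, 49Q10, 03D35.

\textbf{Keywords.} Bellman's lost-in-a-forest problem, Moser's worm problem, universal cover, support function, undecidability

\tableofcontents

\section{Introduction}

In 1956 Bellman asked for the shortest route that is certain to lead out of a forest of known shape, when the starting point and heading are unknown \cite{Bellman,FinchWetzel}. Write $E(K)$ for its length. Ten years later Moser asked for the smallest region containing a congruent copy of every arc of length one. For convex regions the two questions are linked by scaling. The least homothet of $K$ that covers all unit arcs is $K/E(K)$, so the convex worm constant is
\[
 M_{\rm conv}=\inf_K\frac{\area(K)}{E(K)^2}.
\]

Upper bounds for $M_{\rm conv}$ come from choosing a region, bounding its escape length, and often trimming a corner. This was done for a rhombus by Gerriets and Poole \cite{GerrietsPoole} and for the $30^\circ$ sector by Panraksa and Wichiramala \cite{PanraksaWichiramala}. Deng obtained $0.257884$ from an isosceles triangle and an exact rational certificate \cite{Deng}. Keller's computer-assisted bounds $0.239\le M_{\rm conv}\le0.24633\ldots$ use a quadrilateral for the upper estimate \cite{Keller}.

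Exact values of $E(K)$ are scarce. The strip was solved by Zalgaller \cite{Zalgaller,Schaer,AdhikariPitman}, and the equilateral triangle and a range of isosceles triangles by Coulton and Movshovich \cite{CoultonMovshovich,Movshovich}. Temerev and Doria solved the golden gnomon by introducing balanced support calibrations \cite{TemerevDoria}. Deng extends the underlying duality to all convex bodies and builds convergent computational hierarchies \cite{Deng}. Canel studies the problem in computable analysis, and his results show that $E(K)$ can be approximated to any accuracy when $K$ is convex \cite{Canel}.

These developments raise the question of whether every polygon can be solved exactly by a finite procedure. For paths with a bounded number of segments, Tarski's decision method suffices. Such paths are known not to be enough \cite{PWW}. Still, each exact solution above consists of a few segments and circular arcs, and has a finite certificate of optimality.

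We show that no such procedure exists. From a Turing machine one can compute convex polygons $K\subset K'$ with rational vertices such that
\[
 E(K)<E(K')\ \text{ if the machine halts},\qquad E(K)=E(K')\ \text{ otherwise}
\]
(Theorem~\ref{thm:main}). The polygons are mirror symmetric, so it does not matter whether reflections are allowed. It follows that the comparison of Moser quotients is undecidable. It also follows that neither closed formulas of the known kind nor finite certificates can cover all convex polygons.

The polygons are close to a trapezoid of height one, and their shortest escape paths are close to Zalgaller's curve. That curve contains circular arcs, on which its support function can be perturbed in both directions. The sides of the polygon impose inequalities between values of the perturbation at angles that differ by fixed rotations. Three rationally independent angles give room for the space-time diagram of a machine, in the manner familiar from tiling problems \cite{Berger}. A dip in the curve saves length, but it forces a bulge elsewhere, and the bulge can be paid for only by a deeper dip. The path profits exactly when this chain of obligations ends. The main geometric difficulty is that a convex polygon imposes just one condition for each rotation of the path, and all its sides take part in that condition. We get around this by making the optimal path itself retreat from the unwanted sides.

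Section~\ref{sec:strip} calibrates the strip and reduces the problem to convex paths near Zalgaller's curve. Section~\ref{sec:rules} turns a machine into a system of clauses, and Section~\ref{sec:polygons} defines the polygons. Section~\ref{sec:metric} locates their shortest escape paths and shows that these paths obey the clauses. Section~\ref{sec:ledger} balances dips against bulges. Section~\ref{sec:theorems} proves the undecidability theorems, and the last section records their scope.

\section{Escape lengths and the calibrated strip}\label{sec:strip}

\subsection{Definitions}

\begin{definition}
A compact set \emph{escapes} a convex body $K$ if no translated and rotated copy of it lies in the interior of $K$. The number $E(K)$ is the least length of a path that escapes $K$.
\end{definition}

Escape depends only on the convex hull. It is preserved under uniform limits, so the minimum is attained by the Arzel\`a--Ascoli theorem. The link with worm covers stated in the introduction is proved in \cite[Section~2.1]{Deng}. We write $e_\phi=(\cos\phi,\sin\phi)$, and $h(\phi)=\max z\cdot e_\phi$ for the support function of a set. The letters $c$ and $C$ denote positive absolute constants, and $t_\pm=\max(\pm t,0)$.

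A path in the upper half-plane with both ends on the $x$-axis forms a closed curve with its mirror image in that axis. Cauchy's perimeter formula therefore gives
\begin{equation}\label{eq:cauchy}
 \len\gamma\ge\int_0^\pi h(\phi)\,d\phi .
\end{equation}

\subsection{Arches and Zalgaller's curve}

An \emph{arch} is a compact convex set $H$ in the upper half-plane whose vertical projection to the $x$-axis is a segment $FT\subset H$, where $F=(-x_T,0)$ and $T=(x_T,0)$. Its boundary above the base is a path with hull $H$ and length
\[
 \ell(H)=\int_0^\pi h(\phi)\,d\phi .
\]
If $h$ is changed on a compact subinterval of $(0,\pi)$, remaining continuous with $h''+h\ge0$ as a distribution, the result is an arch with the same base.

The point $F$ supports $H$ for all normals in $[\pi,3\pi/2]$. Put
\[
 h_F(\phi)=h(\phi)-F\cdot e_\phi,\qquad w(\phi)=h_F(\phi)-1 .
\]
For $0\le\phi\le\pi/2$ the width of $H$ in direction $e_\phi$ is $1+w(\phi)$. The other directions are handled by the mirror image $H^*$ of $H$ in the $y$-axis, whose corresponding function is $w^*$.

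Let $x_0=0.5217\ldots$ be the positive root of $3x^6+9x^4+x^2=1$, and put
\[
 \phi_1=\arccos\frac1{2x_0}\approx16.62^\circ,\qquad
 \phi_2=\arcsin\frac{1-x_0^2}{1+x_0^2}\approx34.89^\circ .
\]
The equation for $x_0$ says that $\sin\phi_2=2\sin\phi_1$. Zalgaller's arch $Z$ is symmetric, and its support function equals
\[
 x_0\cos\phi\ \text{ on }[0,\phi_1],\qquad
 1-x_0\cos\phi\ \text{ on }[\phi_1,\phi_2],\qquad
 \sin\phi\ \text{ on }[\phi_2,\pi/2].
\]
Its length is $\ell_0=2(\phi_2-\phi_1+\cos\phi_2)=2.2782\ldots$. On $[0,\pi/2]$ it has $w\ge0$, with equality exactly on $[\phi_1,\phi_2]$ and at $\pi/2$. The vector from its left endpoint to its apex $(0,1)$ has length $R=1.1279\ldots$ and direction $\vartheta\approx62.44^\circ$.

For an arch $H$ let $\delta=\delta(H)=\max_{[0,\pi]}|h-h_Z|$, and let $V=(x_V,q)$ be a highest point. Define $v(\phi)$ on the five intervals cut from $[0,\pi]$ by $\phi_1,\phi_2,\pi-\phi_2,\pi-\phi_1$ to be, in order,
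\[
 h-T\cdot e_\phi,\qquad w(\phi),\qquad h-V\cdot e_\phi,\qquad w^*(\pi-\phi),\qquad h-F\cdot e_\phi .
\]
The first, third and fifth of these are nonnegative.

\begin{lemma}[Calibration identity]\label{lem:identity}
Every arch satisfies
\[
 \ell(H)-\ell_0=\int_0^\pi v+2\cos\phi_2\,(q-1),\qquad
 \delta\le C\bigl(\sup|v|+|q-1|\bigr).
\]
If $\delta\le1$, then also $\sup|v|^2\le C\int|v|$.
\end{lemma}

\begin{proof}
On the first three intervals, $h-h_Z-v$ equals
\[
 (x_T-x_0)\cos\phi,\qquad -(x_T-x_0)\cos\phi,\qquad x_V\cos\phi+(q-1)\sin\phi,
\]
and the last two intervals mirror the first two. Integrating and using $\sin\phi_2=2\sin\phi_1$ gives the identity. The function $h-h_Z$ is continuous. Its continuity at $\phi_1$ bounds $|x_T-x_0|$ by $C\sup|v|$, and its continuity at $\phi_2$ then bounds $|x_V|$ by $C(\sup|v|+|q-1|)$. This gives the estimate for $\delta$. The last claim holds because $v$ is bounded and $C$-Lipschitz on each of five fixed intervals.
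\end{proof}

The next lemma is the classical solution for the strip. We include a proof because we need its equality case. The rearrangement used here follows the convexification idea of Chan, Golynski, L\'opez-Ortiz and Quimper \cite{Chan}.

\begin{lemma}[Rigidity of the strip]\label{lem:rigid}
A path of length at most $\ell_0$ whose widths are all at least one is congruent to the upper boundary of $Z$, traversed once.
\end{lemma}

\begin{proof}
Close the path $\gamma$ by a chord. By Minkowski's existence theorem, there is a convex body $B$ whose boundary has the same distribution of unit tangent vectors as this closed curve. The width of $B$ in direction $e$ is half the total variation of $z\cdot e$ along the closed curve. It is therefore at least the width of $\gamma$.

A copy of the chord lies in $\partial B$. Place $B$ above the $x$-axis with that copy on the axis, and let $H$ be the arch with the same support function as $B$ on $[0,\pi]$. Then $\ell(H)\le\len\gamma$ by \eqref{eq:cauchy}. Since $H\supset B$, we have $v\ge0$ and $q\ge1$. Lemma~\ref{lem:identity} forces $H=Z$. Hence $B=Z$, and the chord is its whole base.

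In each direction $e$ where $Z$ has width one, equality holds above, so $z\cdot e$ is monotone on two complementary arcs of the closed curve. Fix $\sigma$ strictly between $\pi/2-\phi_2$ and $\pi/2-\phi_1$. Taking $e=e_{\pi/2+\sigma}$ shows that the part of $\gamma$ ascending at an angle above $\sigma$ forms, with the chord, a single arc up to a null set. The same holds for the part descending at an angle above $\sigma$. These two parts are disjoint and have positive length, so one begins $\gamma$ and the other ends it. Varying $\sigma$ orders the directions of $\gamma$ as in $Z$, apart from the two middle segments. The choice $e=e_{\pi/2}$ orders those.
\end{proof}

\subsection{Continuum reduction}

Our polygons will be close to the trapezoid
\[
 K_0=\{0\le y\le1,\ |x|+1-y\le\sqrt2R\},\qquad \sqrt2R=1.595\ldots .
\]

\begin{lemma}[The trapezoid acts as a strip]\label{lem:trapezoid}
A path of length at most $\ell_0$ and least width $t<1$ does not escape $K_0$.
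\end{lemma}

\begin{proof}
Let $D$ be the diameter of the path $\gamma$, and for the moment put a diameter on the $x$-axis. If the subarc joining its ends has vertical extent $t'$, then this subarc has horizontal variation at least $D$ and vertical variation at least $2t'$. Its length is thus at least $\frac{\sqrt3}2D+t'$. The rest of $\gamma$ has length at least $t-t'$. Hence $\frac{\sqrt3}2D+t\le\ell_0$.

Now rotate $\gamma$ so that its vertical width is $t$. Let $S$ be the mean of the oscillations of $x+y$ and $x-y$ on $\gamma$. Then $S\le\sqrt2D$. Also $S\le\ell_0$, because $|dx+dy|+|dx-dy|\le2\,ds$. Therefore
\[
 S+t\le\ell_0+\bigl(1-\sqrt{3/8}\bigr)S\le\bigl(2-\sqrt{3/8}\bigr)\ell_0<3.17<2\sqrt2R .
\]
Put the top of $\gamma$ at height one and form $\max(x+1-y)+\max(-x+1-y)$. The values of this sum for $\gamma$ and for its half-turn add up to $2(S+t)$, so one of them is less than $2\sqrt2R$. Center that copy horizontally and lower it slightly. It then lies in the interior of $K_0$.
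\end{proof}

\begin{proposition}[Reduction to arches]\label{prop:arch}
For every $\eps>0$ the following holds for all convex bodies $K\subset\{0\le y\le1\}$ sufficiently close to $K_0$ in Hausdorff distance. Some arch $H$ escapes $K$ and has $\ell(H)=E(K)\le\ell_0$ and $\delta(H)<\eps$.
\end{proposition}

\begin{proof}
The arch $Z$ escapes $K$, so $E(K)\le\ell_0$. Let $K_j\to K_0$, and parametrize shortest escape paths $\gamma_j$ at constant speed on $[0,1]$. After translations, a subsequence converges uniformly to a path that escapes $K_0$. By Lemmas~\ref{lem:trapezoid} and~\ref{lem:rigid}, we may take the limit to be the upper boundary of $Z$.

For normals near $3\pi/2$ and large $j$, the path $\gamma_j$ is supported only at times near $0$ or $1$. Each alternative occurs, and each is a closed condition on the normal. So some supporting line touches $\gamma_j$ at a time $t_1$ near $0$ and at a time $t_2$ near $1$. A small rigid motion makes this line the $x$-axis and centers the projection of $\gamma_j$ on it.

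Apply \eqref{eq:cauchy} to $\gamma_j[t_1,t_2]$. Adding the initial piece raises the support function by at most the length of that piece. On $[0,\pi]$ it does so only within $\pi/6$ of $\pi$, because $\phi_1<\pi/6$. The final piece acts similarly near $0$. As $\pi/6<1$, we obtain $\int_0^\pi h_{\gamma_j}\le\len\gamma_j$. The arch with this support function on $[0,\pi]$ contains $\gamma_j$, so it escapes $K_j$. These arches converge to $Z$.
\end{proof}

\section{Rules and clauses}\label{sec:rules}

\subsection{The rule system}

Let $\Sigma$ be a finite alphabet and let $*\notin\Sigma$ be a \emph{seed} symbol. A \emph{rule} has premises $(\sx_r,i_r)$, where $\sx_r\in\Sigma\cup\{*\}$, $i_r\in\ZZ$ and $i_1=0$. It has one conclusion $(\sy,j)\in\Sigma\times\ZZ$. The \emph{facts} form the least set of triples that contains $(*,0,0)$ and has the following property: if $(\sx_r,i+i_r,k)$ is a fact for every premise of a rule, then $(\sy,i+j,k+1)$ is a fact. We call $k$ the \emph{row}.

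\begin{lemma}[Simulation]\label{lem:rules}
From a Turing machine one can compute finitely many rules with the following properties. Every fact has $|i|\le k$. There are finitely many facts if and only if the machine halts on the blank tape.
\end{lemma}

\begin{proof}
Write a configuration as a finite word between two end markers, each cell holding a tape symbol and possibly a state. Three rules produce the initial word from the seed. The other rules apply only to premises that contain no halting state. A cell and its two neighbours determine that cell in the next row. An end marker next to a cell without the head stays in place. An end marker next to the head moves one step outward and leaves a blank cell, which receives the head if the head moves there.

While the machine runs, the rows are its successive configurations. When it halts, the cell holding the head has no successor. From then on there is no head, the markers stay fixed, and the gap widens at every step until the row is empty.
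\end{proof}

\subsection{The integer layout}

We choose integer \emph{sites} $a_\sx$ for $\sx\in\Sigma\cup\{*\}$ and $b_\sx$ for $\sx\in\Sigma$. The path will dip near the $a$-sites and bulge near the $b$-sites. Each \emph{clause} $\omega$ has an integer \emph{center} $n_\omega$ and uses some of the sites. There are two kinds.
\begin{itemize}
\item For each $\sx\in\Sigma$, a \emph{pair clause} uses $a_\sx$ and $b_\sx$ and has center $(a_\sx+b_\sx)/2$.
\item For each rule with $\nu$ premises there are $12^{\nu-1}$ \emph{rule clauses}. Each uses the sites $a_{\sx_r}$ of the premises and the site $b_\sy$ of the conclusion.
\end{itemize}
Given a further positive integer $\Gamma$, put
\begin{gather*}
 \cD_\omega=\{n_\omega-m:\ \omega\text{ uses }m\},\qquad
 \cD=\{\pm\Gamma,\pm3\Gamma\}\cup\bigcup_\omega(\pm\cD_\omega),\\
 \cM=\{n_\omega\}_\omega\cup\{n_\omega-d:\ \omega\text{ a clause},\ d\in\cD\setminus\cD_\omega\}.
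\end{gather*}
The elements of $\cM$ are called \emph{masks}.

\begin{lemma}[Layout]\label{lem:layout}
One can compute distinct sites and centers, and an integer $\Gamma$, such that:
\begin{enumerate}
\item $0<200(n_\omega-a_\sx)<b_\sy-n_\omega$ for all $\sx,\sy$ and every rule clause $\omega$;
\item $\cD_\omega$ is disjoint from $\pm\cD_{\omega'}$ for $\omega'\ne\omega$, from $\{\pm\Gamma,\pm3\Gamma\}$, and, for a rule clause, from $-\cD_\omega$;
\item no mask is a site;
\item if $m$ is a mask or a site but not a center, then for some $d\in\{\Gamma,3\Gamma\}$ neither $m+d$ nor $m-d$ is a mask or a site.
\end{enumerate}
\end{lemma}

\begin{proof}
Take rational $a_\sx\in(0,1)$, rule centers in $(1,2)$ and $b_\sx\in(500,501)$. This gives (1). Leaving $\Gamma$ aside, a failure of (2) or (3) is an equation $n_\omega=m$ or
\[
 n_\omega-m=\pm(n_{\omega'}-m'),
\]
where $m$ and $m'$ are sites and $\omega'$ uses $m'$. Rule centers are independent variables, and a pair center has coefficient $\frac12$ on its own two sites. So the displayed equation is an identity only when $\omega=\omega'$ and its right side belongs to $\cD_\omega$, and for a rule clause only with the plus sign. These cases are not failures. Choose the variables off finitely many hyperplanes and clear denominators.

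Let $\Gamma$ exceed four times the absolute value of every integer produced so far, including the masks and the elements of the $\cD_\omega$. The new masks are $n_\omega\pm\Gamma$ and $n_\omega\pm3\Gamma$. In (4) take $d=3\Gamma$ for $m=n_\omega\pm\Gamma$, and $d=\Gamma$ otherwise.
\end{proof}

\section{The exact polygons}\label{sec:polygons}

\subsection{Parameters and sides}

Let $G$ be the group of real angles with rational sine and cosine. Fix a positive $\lambda\in G$ smaller than $(8\Gamma)^{-4}$ and smaller than an absolute constant $\lambda_0$. The constant $\lambda_0$ is taken small enough for all the estimates below. Put $\Lambda=\lambda^{3/4}$, so that $8\Gamma\lambda\le\Lambda$.

Let $\alpha_1=\arg(3+4i)$ and $\alpha_2=\arg(5+12i)$. Choose $p\in[\lambda^2,2\lambda^2]$ congruent modulo $2\pi$ to a multiple of $\arg(15+8i)$. These three angles lie in $G$. They are linearly independent over $\QQ$, by unique factorization in $\ZZ[i]$. Choose rational numbers
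\[
 \rho\in[p^2,1.1\,p^2],\qquad \eta\in[\lambda^{20},2\lambda^{20}].
\]

For integers $i,k$ let $\cT(i,k)$ be the set of the twelve numbers in $[-6p,6p)$ congruent to $i\alpha_1+k\alpha_2$ modulo $p$. We now give each clause a list of \emph{terms} $(m,\tau)$. A pair clause has the terms $(a_\sx,0)$ and $(b_\sx,0)$. The clauses of a rule correspond to the choices of $\tau_r\in\cT(i_r,0)$ for $r\ge2$, with $\tau_1=0$. Such a clause has the premise terms $(a_{\sx_r},\tau_r)$ and the twelve conclusion terms $(b_\sy,\tau)$, $\tau\in\cT(j,1)$.

The \emph{angle} of a term $(m,\tau)$ of $\omega$ is
\[
 \beta=\lambda(n_\omega-m)-\tau\in G .
\]
It is positive at $a$-sites and negative at $b$-sites. The two angles of a pair clause are opposite. Let $\cB$ consist of the angles of all terms, their negatives, and $\pm\lambda\Gamma,\pm3\lambda\Gamma$. Every $\beta\in\cB$ satisfies $0.9\lambda\le|\beta|\le\Lambda$.

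The polygon $K$ is defined by four groups of inequalities:
\begin{align*}
 &\text{floor:}&& y\ge0;\\
 &\text{central roof:}&& y\le f(x):=\min\{1,\ 1-\eta^2(|x|-\rho/2),\ 1-\eta(|x|-10\rho)\};\\
 &\text{dome:}&& x\sin\beta+y\cos\beta\le1\qquad(\beta\in\cB);\\
 &\text{chamfers:}&& |x|\sin\psi_m+(1-y)\cos\psi_m\le r_m\qquad(m\text{ a mask or an $a$-site}).
\end{align*}
Here $\psi_m=\pi/4-\lambda m$. The number $r_m\in\sqrt2\,\QQ$ is chosen within $\eta$ of $R\cos(\lambda/4)$ if $m$ is a mask, and within $\eta$ of $R\cos2p$ if $m$ is an $a$-site. The polygon $K'$ is defined in the same way, except that the two chamfers of $a_*$ are omitted.

Both polygons have rational vertices and are symmetric in the $y$-axis. Both tend to $K_0$ as $\lambda\to0$, uniformly over all machines. We call the central roof and the dome together the \emph{roof}. Its height is $f(x)$ for $|x|\le\lambda/4$, and it is at least $1-C\Lambda|x|$ everywhere.

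Everything in the rest of this section and in Section~\ref{sec:metric} is stated for $K$. It applies equally to $K'$ once the seed chamfers are omitted, with the evident change in Lemma~\ref{lem:obstacle}(3). By symmetry it also applies to $H^*$ whenever it applies to $H$.

\subsection{Downward placements}

Put $J=[15^\circ,36^\circ]$ and
\[
 \phi_*=\vartheta-\pi/4\approx17.44^\circ\in(\phi_1,\phi_2),\qquad \theta_m=\phi_*+\lambda m .
\]
Let $H$ be an arch and let $\phi\in J$. Rotate $H$ so that $e_\phi$ points down, and put $F$ at $(x,y)$. The copy is strictly above the floor exactly when $y>1+w(\phi)$. It is strictly below the roof exactly when $F$ is, because $F$ is the support point for every roof normal. It clears the right-hand chamfer $m$ exactly when
\begin{equation}\label{eq:chamfer}
 x\sin\psi_m+(1-y)\cos\psi_m<-X_m(\phi),\qquad X_m(\phi):=h_F(\phi+\psi_m)-r_m .
\end{equation}
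The left-hand chamfers face $T$, and $2x_0<1.05<R$. They are therefore cleared whenever $\delta$ is small and $F$ is near $(0,1)$. Since $\phi+\psi_m$ is a normal at the apex of $Z$,
\begin{equation}\label{eq:X}
 X_m(\phi)=R\cos(\phi-\theta_m)-r_m+O(\delta).
\end{equation}

Define the \emph{obstacle} $g$ on $J$ by letting $1+g(\phi)$ be the supremum of $y$ over the points that satisfy $y<f(x)$ and all the inequalities \eqref{eq:chamfer}. Define $g^0$ likewise, using only the chamfers of masks. Then $g\le g^0\le0$. Both functions are unchanged if $h$ is modified only on $J$ and $\pi-J$.

\begin{lemma}[Shape of the obstacle]\label{lem:obstacle}
Suppose $\delta\le p^3$.
\begin{enumerate}
\item The function $g^0$ vanishes outside the \emph{mask valleys} $|\phi-\theta_m|<\lambda/3$, $m\in\cM$. Also $g^0\le-c\eta\lambda^2$ where $|\phi-\theta_m|\le\lambda/8$ for a mask $m$.
\item We have $g=g^0$ outside the intervals $|\phi-\theta_{a_\sx}|<3p$, and $g\ge-\eta^2$ inside them.
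\item We have $g\le-\eta^2p^2/3$ where $|\phi-\theta_{a_\sx}|\le p$.
\item Both $g$ and $g^0$ are $C\eta$-Lipschitz. They change by at most $C\eta\delta$ when $H$ is replaced by $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $x\sin\psi_m+(1-f(x))\cos\psi_m$ vanishes at $0$ and has slope between $\frac12$ and $1$. Let $-\xi_m$ be the point where it equals $-(X_m)_+$. Then $(X_m)_+\le\xi_m\le2(X_m)_+$ and
\[
 g=f(\max_m\xi_m)-1,
\]
with the same formula for $g^0$, taken over masks. This gives (4).

Now use \eqref{eq:X}. For a mask, $X_m$ is negative outside its valley and exceeds $c\lambda^2$ within $\lambda/8$ of $\theta_m$. As $\rho\le C\lambda^4$, this gives (1). For an $a$-site, $X_m$ is negative at distance at least $3p$ from $\theta_m$, exceeds $p^2$ within distance $p$, and never exceeds $3p^2$. Thus $\xi_m<10\rho$, so only the slopes $0$ and $\eta^2$ of $f$ are involved. This gives (2) and (3).
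\end{proof}

\begin{lemma}[Necessary width]\label{lem:necessary}
Let $H$ escape $K$, with $\delta$ below a small absolute constant. For $\phi\in J$ put $X=\max_m(X_m(\phi))_+$. Then $w(\phi)\ge-C\Lambda X$. If $X<\lambda/8$, then $w(\phi)\ge-2\eta X$. If $\delta\le p^3$, then $w(\phi)\ge g(\phi)$.
\end{lemma}

\begin{proof}
Put $F$ just below the roof, slightly to the left of $x=-2X$. All chamfers are then cleared, so the floor must be met. This proves the first two claims. For the third, use $x=-\max\xi_m$ instead. There $|x|\le C\lambda^2$, so the roof has height $f(x)$.
\end{proof}

\subsection{Upward placements and the escape criterion}

Now let $e_\theta$ point up, with $\theta$ near $\phi_*$, and put $F$ at $(x,y)$. The copy is strictly above the floor exactly when $y>0$. It clears the dome side $\beta$ exactly when
\begin{equation}\label{eq:dome}
 x\sin\beta+y\cos\beta+w(\theta-\beta)<0 .
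\end{equation}
We say that this side \emph{reads} $w$ at $\theta-\beta$. If $\theta=\theta_{n_\omega}+t$, then the side of a term $(m,\tau)$ of $\omega$ reads $w$ at $\theta_m+t+\tau$. By Lemma~\ref{lem:layout}(2), every other dome side reads $w$ within $|t|+6p$ of $\theta_m$ for some mask $m$.

\begin{lemma}[Sufficient conditions for escape]\label{lem:sufficient}
An arch $H$ escapes $K$ if both $H$ and $H^*$ have the following properties.
\begin{enumerate}
\item $w\ge g$ on $J$, and $w\ge0$ on the rest of $[0,\pi/2]$.
\item Whenever $\theta\in J$ and $w(\theta)<0$, there are $\beta>0>\beta'$ in $\cB$ with
\begin{equation}\label{eq:block}
 \frac{w(\theta-\beta)}{\sin\beta}+\frac{w(\theta-\beta')}{|\sin\beta'|}\ge0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
A copy of $H$ in the interior of $K$ has vertical width less than one. After a reflection of the whole picture if necessary, some $e_\phi$ with $\phi\in J$ and $w(\phi)<0$ is vertical. If it points down, then $w(\phi)<g(\phi)$ by the definition of $g$. If it points up, eliminating $x$ from the inequalities \eqref{eq:dome} for $\beta$ and $\beta'$ contradicts \eqref{eq:block}.
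\end{proof}

Let $\cA$ be the class of arches with $\delta\le p^3$ such that both $H$ and $H^*$ satisfy $w\ge g^0$ on $J$ and $w\ge0$ on the rest of $[0,\pi/2]$. Thus an arch in $\cA$ may dip in the mask valleys but not near the sites. The class contains $Z$. Put
\[
 L=\inf_{H\in\cA}\ell(H).
\]

\begin{lemma}[The common upper bound]\label{lem:upper}
Every arch in $\cA$ satisfies the conditions of Lemma~\ref{lem:sufficient}. Hence $E(K)\le E(K')\le L$.
\end{lemma}

\begin{proof}
Condition (1) holds because $g\le g^0$. If $w(\theta)<0$, then $\theta$ lies in the valley of a mask $m$. If $m$ is the center of a clause, take two angles of that clause with opposite signs. Their sides read $w$ within $\lambda/2$ of the positions of sites. If $m$ is not a center, take $\pm\lambda d$ with $d$ from Lemma~\ref{lem:layout}(4). In both cases the two readings lie outside all mask valleys, so they are nonnegative.
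\end{proof}

\section{Metric estimates for a shortest escape path}\label{sec:metric}

In the next two propositions, $H$ is a shortest escaping arch for $K$, as given by Proposition~\ref{prop:arch}. Its distance $\delta$ from $Z$ is below any prescribed absolute constant once $\lambda_0$ is small.

\subsection{The path follows the obstacle}

\begin{proposition}[Location of the minimizer]\label{prop:locate}
We have $\delta\le C\eta$. Moreover $w\ge g$ on $J$, $w\ge0$ on the rest of $[0,\pi/2]$, and
\[
 w(\phi)\le g(\phi)+C\eta^{4/3}\qquad(|\phi-\phi_*|\le\Lambda).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a rough bound on $\delta$.} We first show that
\begin{equation}\label{eq:q}
 1-q\le C\Lambda\int v_+ .
\end{equation}
Suppose $q<1$, and translate $H$ so that $V=(0,q)$. The chamfers are cleared, since $x_0<0.53$ and $K_0$ contains the rectangle $|x|\le0.59$, $0\le y\le1$. The floor is cleared by an arbitrarily small lift. So $H$ meets a roof side, say with normal $e_{\pi/2-\beta}$, where $|\beta|\le\Lambda$. The point $(0,1)$ satisfies all roof inequalities, so $v(\pi/2-\beta)\ge(1-q)\cos\beta$.

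On $[\phi_2,\pi-\phi_2]$ the function $v$ is the support function of $H-V$, and it vanishes at $\pi/2$. If, say, $\beta\ge0$, then sublinearity gives
\[
 v(\pi/2-\beta)\le\frac{\sin\beta}{\sin\sigma}\,v(\pi/2-\sigma)\qquad(\pi/6\le\sigma\le\pi/4).
\]
Integrating over $\sigma$ proves \eqref{eq:q}.

Since $\ell(H)\le\ell_0$, Lemma~\ref{lem:identity} and \eqref{eq:q} give $\int|v|+|q-1|\le C\int v_-$. Hence
\begin{equation}\label{eq:rough}
 \delta^2\le C\int v_- .
\end{equation}
The function $v_-$ comes only from $w_-$ and $w^*_-$ on $[\phi_1,\phi_2]$. By \eqref{eq:X}, the quantity $X$ of Lemma~\ref{lem:necessary} is at most $C(\lambda^2+\delta)$. It vanishes unless $|\phi-\phi_*|\le C(\Lambda+\sqrt\delta)$.

If $\delta>c\lambda$, then \eqref{eq:rough} gives $\delta^2\le C\Lambda\delta(\Lambda+\sqrt\delta)$. This implies $\delta\le C\Lambda^2=C\lambda^{3/2}$, a contradiction. So $\delta\le c\lambda$, and we may assume that $c$ is small enough to force $X<\lambda/8$. Then $v_-\le C\eta$ and $\delta\le C\sqrt\eta\le p^3$. In particular $w\ge g$ on $J$.

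\emph{Step 2: the other directions.} The arch lies in $\{|x|+y\le1+2\delta\}$. The roof has height one for $|x|\le\rho/2$, and $2\delta<\rho/4$. If $q<1$, a small lift would therefore put $H$ in the interior of $K$. So $q\ge1$. On $[80^\circ,90^\circ]$ it follows that
\[
 h_F(\phi)\ge\tfrac12\cos\phi+\sin\phi\ge1 .
\]
On $[0,80^\circ]\setminus J$ the function $w$ of $Z$ has a positive lower bound, so $w\ge0$ there as well.

\emph{Step 3: a competitor.} Let $g_Z$ be the obstacle $g^0$ of $Z$, which is $C\eta$-Lipschitz. Mollify it at a large constant multiple of the scale $\eta$. Then add $C\eta^2$ times a fixed smooth cutoff that is supported in $(\phi_1,\phi_2)$ and equals one near $\phi_*$. The result $\tilde g$ satisfies
\[
 \tilde g\ge g_Z,\qquad |\tilde g|+|\tilde g''|<1,\qquad \tilde g\le g_Z+C\eta^2 .
\]
Adding $\tilde g(\phi)+\tilde g(\pi-\phi)$ to $h_Z$ gives an arch in $\cA$. By Lemma~\ref{lem:upper},
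\[
 \ell(H)\le\ell_0+2\int g_Z+C\eta^2 .
\]

Let $\hat v\ge0$ be obtained from $v$ by subtracting the obstacles $g$ of $H$ and $H^*$ on the second and fourth intervals. Each of these obstacles is at least $g_Z-\eta^2-C\eta\delta$. Lemma~\ref{lem:identity} now gives
\[
 \int\hat v+c(q-1)\le C(\eta^2+\eta\delta).
\]
The function $\hat v$ is $C$-Lipschitz on each interval, and $|v-\hat v|\le C\eta$. Hence $\delta^2\le C(\eta^2+\eta\delta)$. Therefore $\delta\le C\eta$ and $\int\hat v\le C\eta^2$.

\emph{Step 4: the pointwise bound.} Let $\mu=w(\phi)-g(\phi)$, and suppose $\mu\ge\eta^{4/3}$. A support point of $H$ at $\phi$ shows that $w(\phi\pm s)\ge w(\phi)-s^2$ for one choice of sign and all small $s\ge0$. Since $g$ is $C\eta$-Lipschitz, $w-g\ge\mu/2$ on an interval of length $\sqrt\mu/2$. Thus $\mu^{3/2}\le C\eta^2$.
\end{proof}

Since $\eta^{1/3}$ is much smaller than $\lambda^2$, Proposition~\ref{prop:locate} and Lemma~\ref{lem:obstacle} give
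\begin{equation}\label{eq:masked}
 w(\phi)\le-c\eta\lambda^2\qquad(|\phi-\theta_m|\le\lambda/8,\ m\in\cM).
\end{equation}
This is the purpose of the masks. The minimizer dips at each of them, and so moves away from every side that does not belong to the clause under consideration.

\subsection{The path obeys the clauses}

\begin{proposition}[Clause inequalities]\label{prop:clauses}
Let $\omega$ be a clause and let $|t|<3p$. Define
\[
 P_\pm=\max\frac{w(\theta_m+t+\tau)}{|\sin\beta|},
\]
where the maximum is over the terms $(m,\tau)$ of $\omega$ whose angle $\beta$ has the indicated sign. Then $P_++P_-\ge0$.
\end{proposition}

\begin{proof}
Suppose not, and choose $x$ with $P_-<x<-P_+$. Near the sites $w\ge-\eta^2$, so $P_\pm\ge-C\eta^2/\lambda$. It follows that $|x|\le C\eta^2/\lambda$. Take the upward placement with $\theta=\theta_{n_\omega}+t$ and with $F$ at $(x,y)$, where $y>0$ is very small.

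The sides of $\omega$ satisfy \eqref{eq:dome} by the choice of $x$. Every other dome side reads $w$ within $9p$ of the position of a mask. It satisfies \eqref{eq:dome} by \eqref{eq:masked}, because $\eta^2/\lambda$ is much smaller than $\eta\lambda^2$. The sides of the central roof have normals within $\eta$ of the vertical and distance at least $1-\eta^2$ from the origin. They too are cleared by \eqref{eq:masked}, since $n_\omega$ is a mask.

Finally, the corresponding copy of $Z$ lies in the sector of radius $R$ about its endpoint between the polar angles $70^\circ$ and $150^\circ$. In that sector $|x|\le y+0.42$, while the slanted sides of $K_0$ are $|x|=y+0.595\ldots$. So the chamfers are cleared. The copy of $H$ lies in the interior of $K$, a contradiction.
\end{proof}

\subsection{Flattening}

The \emph{core} of a site $m$ is the interval $|\phi-\theta_m|\le10p$. Its \emph{collar} is the set $10p\le|\phi-\theta_m|\le11p$.

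\begin{lemma}[Flattening a site]\label{lem:flatten}
Let $H$ be any arch with $\delta\le p^3$ and with $w\ge0$ on the collar of a site. There is an arch whose function $\tilde w$ is zero on the core, satisfies $0\le\tilde w\le w$ on the collar, and equals $w$ elsewhere. It has the same base and no larger $\delta$. Its length is at most $\ell(H)-\int_{\rm core}w$.
\end{lemma}

\begin{proof}
Let $P_1,P_2$ be support points of $H$ at the normals $\theta_m\pm11p$. Between these normals, replace $h$ by
\[
 \max\{P_1\cdot e_\phi,\ P_2\cdot e_\phi,\ 1+F\cdot e_\phi\}.
\]
This agrees with $h$ at the two ends, and there it is bounded below on both sides by $P_1\cdot e_\phi$ or $P_2\cdot e_\phi$, with equality at the end. So it is the support function of an arch. On the collar it lies between $1+F\cdot e_\phi$ and $h$.

It remains to check that the third entry is the maximum on the core. We have $|w|\le2\delta$ near the site. So $P_i-F$ has normal component $1+O(\delta)$, and testing at angular distance $\sqrt\delta$ shows that its tangential component is $O(\sqrt\delta)$. At an angular distance $s$ between $p$ and $21p$,
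\[
 (P_i-F)\cdot e_\phi\le1+C\delta+C\sqrt\delta\,s-s^2/3<1 .
\]
The claims about $\delta$ and the length follow, since $|x_T-x_0|\le\delta$.
\end{proof}

\section{The rotation ledger}\label{sec:ledger}

For an arch, write
\[
 A_\sx(t)=w(\theta_{a_\sx}+t),\qquad B_\sx(t)=w(\theta_{b_\sx}+t).
\]

\subsection{An endless computation yields no saving}

\begin{proposition}\label{prop:endless}
We have $E(K')=L$. If the machine does not halt, then also $E(K)=L$.
\end{proposition}

\begin{proof}
Let $H$ be the shortest escaping arch of Section~\ref{sec:metric} for the polygon in question. We claim that
\begin{equation}\label{eq:ledger}
 \sum_{\text{sites}}\ \int_{\rm core}w\ge0,
\end{equation}
and likewise for $H^*$. Granting this, flatten all sites of $H$ and $H^*$. By Proposition~\ref{prop:locate} and Lemma~\ref{lem:obstacle}, the result belongs to $\cA$. It is no longer than $H$. Thus $L\le\ell(H)$, and Lemma~\ref{lem:upper} completes the proof.

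To prove \eqref{eq:ledger}, let $|t|\le10p$. We have $B_\sx(t)\ge0$, and $A_\sx(t)\ge0$ when $|t|\ge3p$. Together with the pair clauses, this gives
\[
 \sigma_\sx(t):=A_\sx(t)+B_\sx(t)\ge0\qquad(\sx\in\Sigma).
\]
The left side of \eqref{eq:ledger} equals $\sum_\sx\int\sigma_\sx+\int A_*$. For $K'$ we have $A_*\ge0$, and we are done.

For $K$ we pass to the circle $\RR/p\ZZ$. For a point $z$ of this circle, put
\[
 \Delta_\sx(z)=\max_t\,(A_\sx(t))_-,\qquad S(z)=\sum_{\sx\in\Sigma}\sum_t\sigma_\sx(t),
\]
where $t$ runs over the representatives of $z$ in $[-10p,10p]$. Every rule gives the following implication, for all $d>0$:
\begin{equation}\label{eq:amplify}
 \Delta_{\sx_r}(z+i_r\alpha_1)\ge d\ \text{ for all }r
 \quad\Longrightarrow\quad
 (\Delta_\sy+S)(z+j\alpha_1+\alpha_2)\ge100d .
\end{equation}
Indeed, the maxima on the left are attained at points $t_r\in(-3p,3p)$. The differences $\tau_r=t_r-t_1$ select one clause of the rule. By Lemma~\ref{lem:layout}(1), each conclusion angle $\beta'$ and each premise angle $\beta$ of that clause satisfy $|\sin\beta'|\ge100\sin\beta$. Proposition~\ref{prop:clauses} at $t=t_1$ thus gives $B_\sy(t_1+\tau)\ge100d$ for some $\tau\in\cT(j,1)$. Since $B_\sy=\sigma_\sy-A_\sy$, the implication follows.

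Fix $z$ with $d=\Delta_*(z)>0$. Call a fact $(\sx,i,k)$ \emph{deep} if
\[
 \Delta_\sx(z+i\alpha_1+k\alpha_2)\ge50^kd .
\]
The seed is deep. The machine does not halt, so there are facts in every row. Since $w$ is bounded, some fact is not deep. Take one in the lowest possible row $k$. It was derived from deep facts, so \eqref{eq:amplify} gives $S(z+i\alpha_1+k\alpha_2)\ge50^kd$. Consequently, for every $z$,
\[
 \Delta_*(z)\le\sum_{k\ge1}50^{-k}\sum_{|i|\le k}S(z+i\alpha_1+k\alpha_2).
\]
Rotations preserve measure on the circle, and $\sum_{k\ge1}(2k+1)50^{-k}<\frac1{10}$. The function $(A_*)_-$ is supported in an interval of length $6p$. Hence
\[
 \int(A_*)_-\le6\int\Delta_*\le\frac6{10}\int S=\frac6{10}\sum_\sx\int\sigma_\sx ,
\]
which proves \eqref{eq:ledger}.
\end{proof}

\subsection{A halting computation shortens the path}

\begin{proposition}\label{prop:halting}
If the machine halts, then $E(K)<L$.
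\end{proposition}

\begin{proof}
Let $t_{i,k}\in[-p/2,p/2)$ be congruent to $i\alpha_1+k\alpha_2$ modulo $p$. By rational independence, distinct pairs $(i,k)$ give distinct points. There are finitely many facts. Choose a finite box in $\ZZ^2$ containing their positions and the translates of those positions by all premise offsets. Choose $\eps<p/2$ so that the points $t_{i,k}$ from this box are more than $2\eps$ apart modulo $p$. Let $\chi\ge0$ be a nonzero smooth function supported in $(-\eps,\eps)$, and put
\[
 u_\sx(t)=\kappa\sum_{\text{facts }(\sx,i,k)}\lambda^{-2k}\chi(t-t_{i,k}).
\]
Here $\kappa>0$ is so small that $u_\sx\le\eta^2p^2/3$ and $|u_\sx''|\le\frac12$ for every $\sx$.

Take any $H\in\cA$ and flatten all its sites. It remains in $\cA$ and does not get longer. On the cores, now set
\[
 A_\sx=-u_\sx\quad(\sx\in\Sigma\cup\{*\}),\qquad B_\sx=u_\sx\quad(\sx\in\Sigma).
\]
Since $1+w+w''>0$ on the cores, this defines an arch. All dips and bulges cancel in the length integral except the dip of the seed. So the length drops by $\kappa\int\chi$, an amount independent of $H$.

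We check the conditions of Lemma~\ref{lem:sufficient}. For the mirror image they hold as in Lemma~\ref{lem:upper}, because that half of the arch is unchanged. Condition (1) follows from Lemma~\ref{lem:obstacle}(3). For condition (2), suppose $w(\theta)<0$. Then $\theta=\theta_m+t$, where $|t|<\lambda/3$ and $m$ is a mask or an $a$-site.

If $m$ is not a center, Lemma~\ref{lem:layout}(4) supplies two opposite sides with nonnegative readings. If $m$ is the center of a pair clause, its two opposite angles satisfy \eqref{eq:block}, since $A_\sx(t)+B_\sx(t)\ge0$.

Suppose that $m$ is the center of a rule clause. All conclusion terms have nonnegative readings, so we are done if some premise term has one too. Otherwise each $t+\tau_r$ lies in the bump of a fact with symbol $\sx_r$. Let $(\sx_1,i,k)$ be the first of these facts. By the choice of $\eps$, the others are $(\sx_r,i+i_r,k)$. Hence $(\sy,i+j,k+1)$ is a fact. The number $\tau=t_{i+j,k+1}-t_{i,k}$ belongs to $\cT(j,1)$, and
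\[
 B_\sy(t+\tau)=\lambda^{-2}\,|A_{\sx_1}(t)| .
\]
All angles in $\cB$ have $|\sin\beta|\ge\lambda/2$. So \eqref{eq:block} holds for the first premise term and this conclusion term.

The new arch therefore escapes $K$. Taking the infimum over $H\in\cA$ gives $E(K)\le L-\kappa\int\chi$.
\end{proof}

\section{Bellman and Moser undecidability theorems}\label{sec:theorems}

\begin{theorem}[Bellman's problem is undecidable for convex polygons]\label{thm:main}
There is an algorithm that takes a Turing machine and returns mirror-symmetric convex polygons $K\subset K'$ with rational vertices, where $K$ is obtained from $K'$ by two straight cuts, such that
\[
 E(K)=E(K')\quad\Longleftrightarrow\quad\text{the machine does not halt on the blank tape.}
\]
In particular, no algorithm decides whether two rational convex polygons have the same escape length.
\end{theorem}

\begin{proof}
The equivalence is given by Propositions~\ref{prop:endless} and~\ref{prop:halting}. The rules and the layout are computable by Lemmas~\ref{lem:rules} and~\ref{lem:layout}. The constant $\lambda_0$ does not depend on the machine, so a rational lower bound for it can be built into the algorithm. The parameters $\lambda,p,\rho,\eta,r_m$ are found by searching dense sets for points in computable intervals. Each angle in $\cB$ is a computable integer combination of $\lambda,p,\alpha_1,\alpha_2$, so its sine and cosine can be computed exactly. The same is true of $\sqrt2\sin\psi_m$ and $\sqrt2\cos\psi_m$.
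\end{proof}

\begin{corollary}[Trimming and comparing worm covers]\label{cor:moser}
Neither of the following questions about rational convex polygons is decidable.
\begin{enumerate}
\item Given $K\subset K'$, does the universal cover $K'/E(K')$ still cover every unit arc after it is trimmed to $K/E(K')$?
\item Do two given polygons have the same Moser quotient $\area/E^2$?
\end{enumerate}
\end{corollary}

\begin{proof}
The answer to (1) is yes exactly when $E(K)=E(K')$.

For (2), note that the rational number $\area(K')-\area(K)$ tends to zero with $\lambda$. Remove from $K'$ two mirror-image caps near the upper corners of $K_0$, each having half this area. If one end of the cutting chord is a fixed rational boundary point, the area of the cap is a piecewise affine function of the other end, with rational coefficients. So we can compute a rational polygon $K''\subset K'$ with $\area(K'')=\area(K)$, and it still tends to $K_0$.

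All placements used in Lemma~\ref{lem:necessary} and Section~\ref{sec:metric} lie in $|x|\le1.3$, away from the caps. Hence the proof of $E(K')=L$ also gives $E(K'')=L$. The quotients of $K$ and $K''$ are thus equal exactly when the machine does not halt.
\end{proof}

\begin{corollary}[No general formula and no general certificate]\label{cor:formula}
\leavevmode
\begin{enumerate}
\item No algorithm returns, for every rational convex polygon, its escape length in the form $b_0+\sum_jb_j\theta_j$, with finitely many terms and with all $b_j$ and $\cos\theta_j$ real algebraic. In particular, none always returns a shortest escape path made of finitely many segments and circular arcs with algebraic data.
\item Every sound, computably enumerable proof system leaves unproved some true inequality $E(K)\ge E(K')$ between rational convex polygons.
\end{enumerate}
\end{corollary}

\begin{proof}
The difference of two expressions as in (1) is a linear form in logarithms of algebraic numbers, with algebraic coefficients. By Baker's theorem, such a form either vanishes or exceeds a computable positive bound in absolute value \cite[Theorem~3.1]{Baker}. Equality of the expressions is therefore decidable, and (1) follows from Theorem~\ref{thm:main}. If (2) failed, one could enumerate the machines that never halt.
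\end{proof}

\section{Scope and conclusion}\label{sec:scope}

\subsection{What is and is not proved}

The proof uses no machine computation. Its only numerical inputs are low-precision values of $x_0,\phi_1,\phi_2,\vartheta,R$ and $\ell_0$.

The theorem concerns exact answers, and it is consistent with the approximation results of \cite{Canel,Deng}. It does not improve the numerical bounds on $M_{\rm conv}$, and it does not show that this one constant lacks a closed form. The threshold in our undecidable comparison is the escape length of a second polygon, and the number of sides grows with the machine. We do not know whether $E(K)\ge1$ is decidable for rational convex polygons. Nor do we know whether undecidability persists for a bounded number of sides.

\subsection{Conclusion}

Support calibrations solve particular forests exactly, and finite hierarchies approximate every convex forest. Theorem~\ref{thm:main} shows that these two achievements cannot be combined into an exact method for all convex polygons. Whether two straight cuts change the escape length of a convex polygon can be equivalent to any given instance of the halting problem.

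\end{document}
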